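# A short proof of the existence of steady bubbles and drops near Hill's vortex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meyer, Niebel and Seis constructed non-spherical travelling bubbles and drops for the two-phase Euler equations with surface tension. We give a short, self-contained proof of their theorem. Both phases are expressed through one Dirichlet-to-Neumann operator, and the linearisation is read off without computing a shape derivative. A single quadratic-form identity then gives the existence of the critical Weber numbers and a lower bound for them. The proof improves the bound on the first critical number from 1.861 to 2, and gives local uniqueness among $C^{1,\alpha}$ surfaces.

## 1. Introduction

### 1.1 The problem

Let $b(x)=(-x_2,x_1,0)$. Consider an axisymmetric drop $\Omega\subset\mathbb R^3$ of volume $\frac43\pi R^3$ and vorticity $\frac{15}2ab$, travelling with velocity $Ve_3$ through an irrotational fluid. Its vector stream function $\psi$ vanishes at infinity and satisfies

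$$-\Delta\psi=\tfrac{15}2ab\,\mathbf 1_\Omega\ \text{ off }\partial\Omega,\qquad \psi=\tfrac V2b\ \text{ on }\partial\Omega,$$

$$\tfrac12[\![\rho\,|\operatorname{curl}\psi-Ve_3|^2]\!]+\sigma H=\text{const}\ \text{ on }\partial\Omega .$$

Here $[\![\cdot]\!]$ is the inner value minus the outer value, $\rho$ is the density, $\sigma$ is the surface tension, and $H$ is the sum of the principal curvatures. The two Weber numbers are

$$\gamma=\rho^{\rm in}a^2R^5/\sigma,\qquad \mathrm{We}=\rho^{\rm out}V^2R/\sigma .$$

Write $\psi(x)=aR^3\psi^{\rm in}(x/R)+\frac V2b(x)$ inside and $\psi(x)=VR\,\psi^{\rm out}(x/R)$ outside, and rename $\Omega/R$ as $\Omega$. The problem becomes

$$\begin{aligned}-\Delta\psi^{\rm in}&=\tfrac{15}2b\ \text{ in }\Omega,&\psi^{\rm in}&=0\ \text{ on }\partial\Omega,\\ \Delta\psi^{\rm out}&=0\ \text{ outside }\overline\Omega,&\psi^{\rm out}&=\tfrac12b\ \text{ on }\partial\Omega,\qquad\psi^{\rm out}(\infty)=0,\end{aligned}\tag{1}$$

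$$H+J=\text{const on }\partial\Omega,\qquad J:=\tfrac\gamma2|\operatorname{curl}\psi^{\rm in}|^2-\tfrac{\mathrm{We}}2|\operatorname{curl}\psi^{\rm out}-e_3|^2.\tag{2}$$

We look for domains of the form

$$\Omega_h=\{r\omega:\ \omega\in\mathbb S^2,\ 0\le r<e^{h(\omega)}\},\qquad e^h=1+\eta .$$

Thus $R\eta$ is the radial displacement in physical units. Functions on $\partial\Omega_h$ are regarded as functions of $\omega$. A function on $\mathbb S^2$ is *symmetric* if it depends only on the polar angle $\theta$ and is invariant under $\theta\mapsto\pi-\theta$.

Put $W=\sqrt{1+|\nabla h|^2}$. The outer unit normal is $n=(\omega-\nabla h)/W$. Taking the divergence of its $0$-homogeneous extension gives

$$H=e^{-h}\Big(\frac2W-\operatorname{div}\frac{\nabla h}W\Big),\tag{3}$$

with derivatives taken on $\mathbb S^2$. So (2) says that, for some constant $c$,

$$\operatorname{div}\frac{\nabla h}W=\frac2W+e^h(J-c).\tag{4}$$

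Fix $0<\alpha<1$. A **solution** is a triple $(\gamma,\mathrm{We},\eta)\in\mathbb R^2\times C^{1,\alpha}(\mathbb S^2)$ such that $\eta>-1$ is symmetric, $|\Omega_h|=\frac43\pi$, and (4) holds in the sense of distributions. By the symmetry and the volume constraint, a solution is a sphere only if $\eta=0$.

### 1.2 Previous results

For $\gamma=\mathrm{We}$ the unit sphere is a solution, and the flow inside it is Hill's vortex [7]. Nearly spherical bubbles and drops were studied formally by Moore [9], Harper [6] and Pozrikidis [10]. Pozrikidis found the first two critical Weber numbers numerically.

The rigorous theorem is due to Meyer, Niebel and Seis [8, Theorems 1.1 and 2.1]. They prove the existence, local uniqueness and bifurcation statements in (b) and (c) below for $\eta\in H^\beta(\mathbb S^2)$, $\beta>2$. They also obtain smoothness of these solutions, the leading term of (5), and the bound $\gamma_1\ge1.861\ldots$. Their numerical value is $\gamma_1\approx2.205$.

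Gebhard, Niebel and Seis [4] recover the branch with $\gamma=0$ and small $\mathrm{We}$ in their construction of spiralling bubbles. I know of no proof of the full theorem other than the one in [8].

### 1.3 The theorem

**Theorem.** There are universal numbers $2<\gamma_1<\gamma_2<\cdots\to\infty$ such that the following hold, with $\Gamma=\{\gamma_k:k\ge1\}$.

**(a) Regularity.** Every solution is $C^\infty$. On the set of solutions, the norms of $C^{m,\alpha}$ ($m\ge1$, $0<\alpha<1$) and of $H^\beta$ ($\beta>2$) all induce the same topology. Below, "near" and "continuous" refer to this topology.

**(b) Non-critical Weber numbers.** Let $\gamma_*\in[0,\infty)\setminus\Gamma$. Near $(\gamma_*,\gamma_*,0)$, the set of solutions is the graph of a continuous map $(\gamma,\mathrm{We})\mapsto\eta(\gamma,\mathrm{We})$, defined on a neighbourhood of $(\gamma_*,\gamma_*)$. The solution is non-spherical exactly when $\mathrm{We}\ne\gamma$. For $\gamma_*=0$ we have, in every $C^m$ norm,

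$$\eta(\gamma,\mathrm{We})=\tfrac3{32}(\gamma-\mathrm{We})(3\cos^2\theta-1)+O(\gamma^2+\mathrm{We}^2).\tag{5}$$

**(c) Bifurcation.** Let $k\ge1$. Near $(\gamma_k,\gamma_k,0)$, the solutions with $\mathrm{We}=\gamma$ are exactly the spheres $(\gamma,\gamma,0)$ and the points of one continuous curve $(\gamma(s),\gamma(s),\eta(s))$, $|s|<s_0$. This curve satisfies $\gamma(0)=\gamma_k$, $\eta(0)=0$, and $\eta(s)\neq0$ for $s\ne0$.

This contains the main theorem of [8]. Setting $\gamma=\varepsilon\delta^{\rm in}$ and $\mathrm{We}=\varepsilon\delta^{\rm out}$ in (5) gives the expansion stated there, with $O(\varepsilon^2)$ in place of $o(\varepsilon)$. By (a), existence and uniqueness hold in small $H^\beta$ balls for every $\beta>2$.

As in [8, Theorem 1.1], the neighbourhood of uniqueness depends on the spherical vortex being perturbed. The Sobolev version [8, Theorem 2.1] names an ambient ball of radius $c_0(\beta)$. Its uniqueness assertion is proved there by the implicit function theorem, and we understand it in the same local sense.

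### 1.4 What is new

We keep the outline of [8]. It consists of reducing to one equation on the sphere and applying the implicit function and Crandall–Rabinowitz theorems. The use of a compact tridiagonal operator to obtain simple eigenvalues, and of symmetry to obtain transversality, also comes from [8].

Most of the work in [8] lies in verifying the hypotheses of those two theorems. We replace that work as follows.

| Step | In [8] | Here |
|---|---|---|
| Dependence on the shape | Two flattened elliptic problems, each with its own implicit function argument; the outer one is Kelvin-transformed with variable coefficients | Inversion sends $h$ to $-h$, so one operator serves for both phases |
| Linearisation | Shape derivatives of both stream functions and of their curls | The two-line expansion (8) |
| Matrix of the linearisation | Recurrences for normalised associated Legendre functions | The identity $(4j+1)P_{2j}=P_{2j+1}'-P_{2j-1}'$ |
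| Infinitely many positive critical values | An induction on the growth of solutions of the recurrence | Immediate from the weighted sum of squares (13) |
| Bound on $\gamma_1$ | Gershgorin's theorem for infinite matrices | $(u-v)^2\le\frac53u^2+\frac52v^2$, applied to (13) |
| Volume constraint | A Banach manifold | A linear condition on $e^{3h}$ |

The bound $\gamma_1>2$, the uniqueness class $C^{1,\alpha}$, and part (a), which needs no smallness, go beyond the statement in [8].

### 1.5 Standard tools

We use classical facts on harmonic functions, Legendre polynomials and compact operators. We also use the implicit function theorem and the fact that products and composition with smooth functions are smooth operations on Hölder spaces. Beyond these we need two results.

**Schauder theory** [5, Theorems 8.34, 6.14 and 6.19]. Let $m\ge1$ and let $\Omega$ be a bounded $C^{m,\alpha}$ domain. For $E\in C^{m-1,\alpha}(\overline\Omega;\mathbb R^3)$ and $f\in C^{m,\alpha}(\partial\Omega)$, the problem
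$$\Delta u=\operatorname{div}E\ \text{ in }\Omega,\qquad u=f\ \text{ on }\partial\Omega$$
has a unique weak solution $u=\mathcal D(E,f)\in C^{m,\alpha}(\overline\Omega)$. The map $\mathcal D$ is bounded and linear. Likewise, on $\mathbb S^2$ the Laplacian is an isomorphism from the mean-zero functions in $C^{m+1,\alpha}$ onto those in $C^{m-1,\alpha}$.

**The Crandall–Rabinowitz theorem** [2, Theorem 1.7]. Let $X,Y$ be Banach spaces. Let $\mathcal F$ be a smooth map from a neighbourhood of $(\gamma_*,0)\in\mathbb R\times X$ to $Y$ with $\mathcal F(\gamma,0)=0$, and put $\mathcal L_\gamma=D_\xi\mathcal F(\gamma,0)$. Suppose that:

- the kernel of $\mathcal L_{\gamma_*}$ is spanned by some $\phi\ne0$;
- its range has codimension one;
- its range does not contain $\partial_\gamma\mathcal L_\gamma\phi|_{\gamma=\gamma_*}$.

Then the zeros of $\mathcal F$ near $(\gamma_*,0)$ consist of the line $\xi=0$ and one continuous curve $(\gamma(s),\xi(s))$, with $\gamma(0)=\gamma_*$ and $\xi(s)=s\phi+o(s)$.

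## 2. One operator for both phases

Given $f$ on $\mathbb S^2$, let $w$ be the harmonic function in $\Omega_h$ with $w(e^{h(\omega)}\omega)=f(\omega)$. Define

$$G(h)f=(r\partial_rw)|_{\partial\Omega_h},\qquad r=|x|.$$

On vector fields, $G(h)$ acts componentwise. The operator $\Lambda=G(0)$ is the Dirichlet-to-Neumann map of the unit ball. It is symmetric by Green's identity, and it multiplies spherical harmonics of degree $l$ by $l$.

The first lemma is proved by the standard method of flattening the boundary; compare [1, 11].

**Lemma 1.** For every $m\ge1$, the map $h\mapsto G(h)$ is smooth from $C^{m,\alpha}(\mathbb S^2)$ to the space of bounded operators $C^{m,\alpha}(\mathbb S^2)\to C^{m-1,\alpha}(\mathbb S^2)$.

*Proof.* Fix $h$, and a smooth function $\zeta$ on $\mathbb R^3$ that equals $0$ near the origin and $1$ near $\partial\Omega_h$. For small $g\in C^{m,\alpha}(\mathbb S^2)$, the map
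$$\Phi(x)=e^{\zeta(x)g(x/|x|)}x$$
preserves each ray from the origin and has positive derivative along it. It is therefore a $C^{m,\alpha}$ diffeomorphism from $\overline\Omega_h$ onto $\overline\Omega_{h+g}$.

A function $w$ is harmonic in $\Omega_{h+g}$ exactly when $u=w\circ\Phi$ satisfies $\operatorname{div}(N_g\nabla u)=0$, where
$$N_g=(\det D\Phi)\,D\Phi^{-1}D\Phi^{-T}.$$
The matrix $N_g\in C^{m-1,\alpha}(\overline\Omega_h)$ depends smoothly on $g$, and $N_0=I$. With boundary data $f$, the equation for $u$ reads
$$u=\mathcal D(0,f)+U_gu,\qquad U_gu:=\mathcal D\big((I-N_g)\nabla u,\,0\big).$$
The operator $U_g$ on $C^{m,\alpha}(\overline\Omega_h)$ depends smoothly on $g$, and $U_0=0$. Near the boundary, $\Phi$ commutes with dilations and so preserves $r\partial_r$. Hence
$$G(h+g)f=r\partial_r\,(1-U_g)^{-1}\mathcal D(0,f)\big|_{\partial\Omega_h}.$$
This operator is smooth in $g$ near $0$. ∎

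**Lemma 2.** For symmetric $h\in C^{1,\alpha}(\mathbb S^2)$,

$$J=\tfrac98W^2\big(\gamma|A|^2-\mathrm{We}\,|B|^2\big),\tag{6}$$

where, with $b=b(\omega)$,

$$A=\tfrac12e^{-h}\big(3-G(h)\big)(e^{3h}b),\qquad B=\tfrac13e^{-2h}\big(2+G(-h)\big)(e^{2h}b).\tag{7}$$

In particular, for each $m\ge1$, $J\in C^{m-1,\alpha}$ is symmetric and depends smoothly on $(\gamma,\mathrm{We},h)\in\mathbb R^2\times C^{m,\alpha}$.

*Proof.* Let $Q$ be an orthogonal map that preserves the $x_3$-axis. Then $b(Qx)=\pm Qb(x)$. By uniqueness in (1), $\psi^{\rm in}$ and $\psi^{\rm out}$ obey the same rule, so $J$ is symmetric. For the reflection in a plane containing the axis, the sign is $-$. Hence on every such plane both fields are perpendicular to that plane.

Let $\Psi$ be either $\psi^{\rm in}$ or $\psi^{\rm out}-\frac12b$, and note that $\operatorname{curl}\frac12b=e_3$. Since $\Psi$ vanishes on $\partial\Omega_h$, we have there
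$$\operatorname{curl}\Psi=n\times\partial_n\Psi,\qquad \partial_r\Psi=(\omega\cdot n)\,\partial_n\Psi=\partial_n\Psi/W.$$
By the previous paragraph $\partial_r\Psi\perp n$. Therefore $|\operatorname{curl}\Psi|=W|\partial_r\Psi|$ on $\partial\Omega_h$, and it remains to compute $\partial_r\Psi$.

*Inside.* Since $\Delta(r^2b)=10b$, we have $\psi^{\rm in}=\frac34(w-r^2b)$, where $w$ is harmonic in $\Omega_h$ with boundary data $e^{3h}b(\omega)$. The field $r^2b$ is homogeneous of degree three, so $\partial_r\psi^{\rm in}=-\frac32A$ on $\partial\Omega_h$.

*Outside.* The inversion $x\mapsto x/r^2$ maps the exterior of $\Omega_h$ onto $\Omega_{-h}\setminus\{0\}$. By Kelvin's transformation, $\psi^{\rm out}(x)=\frac1{2r}w(x/r^2)$, where $w$ is harmonic in $\Omega_{-h}$ with boundary data $e^{2h}b(\omega)$. On $\partial\Omega_h$ this gives
$$r\partial_r\psi^{\rm out}=-\tfrac12e^{-h}\big(1+G(-h)\big)(e^{2h}b),\qquad r\partial_r\big(\tfrac12b\big)=\tfrac12e^hb(\omega).$$
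So $\partial_r(\psi^{\rm out}-\frac12b)=-\frac32B$.

This proves (6). The smooth dependence follows from Lemma 1. ∎

### Proof of part (a)

Take a solution with $h\in C^{m,\alpha}$, $m\ge1$, and call the right side of (4) $f$. Integrating (4) shows that $f$ has mean zero, which determines the constant:
$$c=\int(2/W+e^hJ)\Big/\int e^h .$$
By Lemma 2, $f\in C^{m-1,\alpha}$ therefore depends continuously on $(\gamma,\mathrm{We},h)\in\mathbb R^2\times C^{m,\alpha}$.

Since $h$ depends only on $\theta$, the field $Z=\nabla h/W$ is a gradient, namely that of $\int_0^\theta h'/W$. Also $|Z|<1$. So (4) gives
$$Z=\nabla\Delta^{-1}f\in C^{m,\alpha},\qquad \nabla h=\frac Z{\sqrt{1-|Z|^2}}\in C^{m,\alpha}.$$
Thus $h\in C^{m+1,\alpha}$. The same formulas show that if solutions converge to a solution in $\mathbb R^2\times C^{m,\alpha}$, then they converge in $\mathbb R^2\times C^{m+1,\alpha}$.

By induction, all solutions are smooth, and the $C^{1,\alpha}$ and $C^\infty$ topologies agree on them. This holds for every $\alpha\in(0,1)$. The assertion about $H^\beta$ follows from the continuous embeddings $C^\infty\subset H^\beta\subset C^{1,\alpha}$, valid for $\alpha<\min(1,\beta-2)$. ∎

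## 3. The linearisation

Fix $m\ge2$. The field $b$ is harmonic and homogeneous of degree one, so
$$G(h)(e^hb)=e^hb\quad\text{for every }h.$$
By Lemma 1, $G(h)=\Lambda+O(\|h\|)$, where $\|h\|$ is the $C^{m,\alpha}$ norm. For any real $\nu$ we therefore have, in $C^{m-1,\alpha}$,

$$\begin{aligned}G(h)(e^{\nu h}b)&=e^hb+G(h)\big((e^{\nu h}-e^h)b\big)\\&=b+hb+(\nu-1)\Lambda(hb)+O(\|h\|^2).\end{aligned}\tag{8}$$

Apply this in (7), first to $(h,\nu)=(h,3)$ and then to $(-h,-2)$:
$$A=b+(3-\Lambda)(hb)+O(\|h\|^2),\qquad B=b+(\Lambda-1)(hb)+O(\|h\|^2).$$
Define two symmetric operators on $\mathbb S^2$ by
$$Lf=-\Delta f-2f,\qquad Tf=b\cdot(\Lambda-2)(fb).$$
Then $|A|^2-|B|^2=-4Th+O(\|h\|^2)$. Also (3) gives $H=2+Lh+O(\|h\|^2)$ in $C^{m-2,\alpha}$.

To handle the volume, substitute
$$e^{3h}=1+3\xi .$$
Since $|\Omega_h|=\frac13\int e^{3h}$, the volume constraint says exactly that $\xi$ has mean zero. Both $h$ and $\eta$ equal $\xi+O(\|\xi\|^2)$.

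Let $X$ and $Y$ be the spaces of symmetric mean-zero functions in $C^{m,\alpha}(\mathbb S^2)$ and $C^{m-2,\alpha}(\mathbb S^2)$ respectively. Let $\Pi$ subtract the mean. The map
$$F(\gamma,\mathrm{We},\xi)=\Pi(H+J)$$
is smooth from $\mathbb R^2\times\{\xi\in X:\xi>-\frac13\}$ to $Y$. By (a), its zeros are exactly the solutions.

We have $|b|^2=\sin^2\theta=\frac23(1-P_2)$, where $P_2=\frac12(3\cos^2\theta-1)$. So (6) and the expansions above give

$$F(\gamma,\mathrm{We},0)=-\tfrac34(\gamma-\mathrm{We})P_2,\qquad \mathcal L_\gamma:=D_\xi F(\gamma,\gamma,0)=L-\tfrac92\gamma\,\Pi T.\tag{9}$$

The map $-\Delta:X\to Y$ is an isomorphism. The other terms of $\mathcal L_\gamma$ lose at most one derivative, so they are compact from $X$ to $Y$. Hence $\mathcal L_\gamma$ is Fredholm of index zero.

## 4. The critical Weber numbers

The next proof writes $\mathcal L_\gamma$ as a chain of masses $M_j$ and springs $\kappa_j$, a classical form for tridiagonal problems [3].

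**Lemma 3.** There are numbers $2<\gamma_1<\gamma_2<\cdots\to\infty$, independent of $m$ and $\alpha$, with the following property. For $\gamma\ge0$, the kernel of $\mathcal L_\gamma$ is one-dimensional if $\gamma$ is one of the $\gamma_k$, and trivial otherwise.

*Proof.* Let $\langle f,g\rangle$ be the mean of $fg$ over $\mathbb S^2$. Let $P_l$ and $P_l'$ be the Legendre polynomials and their derivatives, evaluated at $\cos\theta$. We use these classical facts [12, Chapter XV]:

- The $P_{2j}$, $j\ge1$, are an orthogonal basis of the symmetric mean-zero functions in $L^2$. Moreover $\langle P_l,P_l\rangle=\frac1{2l+1}$ and $LP_l=(l-1)(l+2)P_l$.
- $(2l+1)P_l=P_{l+1}'-P_{l-1}'$.
- The components of $P_l'\,b$ are spherical harmonics of degree $l$, and $\langle\sin^2\theta\,P_l',P_i'\rangle=\frac{l(l+1)}{2l+1}\delta_{li}$.

**Step 1: the recurrence.** The third fact gives $TP_l'=(l-2)\sin^2\theta\,P_l'$. So the bilinear form of $T$ is diagonal on the functions $q_j=P_{2j+1}'$:
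$$\langle q_i,Tq_j\rangle=\kappa_j\delta_{ij},\qquad \kappa_j=\frac{(2j-1)(2j+1)(2j+2)}{4j+3}\qquad(i,j\ge0).$$
The form of $L$ is diagonal on their differences $p_j=q_j-q_{j-1}=(4j+1)P_{2j}$:
$$\langle p_i,Lp_j\rangle=M_j\delta_{ij},\qquad M_j=(2j-1)(2j+2)(4j+1)\qquad(i,j\ge1).$$
These formulas show that

$$|\kappa_{j-1}|<\kappa_j<\frac{M_j}{8j+2}\qquad(j\ge1).\tag{10}$$

Expand $f\in X$ in $L^2$ as $f=\sum_{j\ge1}x_jp_j$, and put $x_0=0$. The coefficients $x_j=\langle f,P_{2j}\rangle$ are bounded. Test $\mathcal L_\gamma f$ against each $p_j$, moving $L$ and $T$ onto $p_j$. This shows that $\mathcal L_\gamma f=0$ if and only if

$$x=\tfrac92\gamma\,Kx,\tag{11}$$

where

$$(Kx)_j=\frac{\kappa_{j-1}(x_j-x_{j-1})+\kappa_j(x_j-x_{j+1})}{M_j}\qquad(j\ge1).\tag{12}$$

By (10), a solution of (11) that is $O(j^{-N})$ is also $O(j^{-N-1})$. So every bounded solution decays faster than any power of $j$, and defines a smooth $f$. The kernel of $\mathcal L_\gamma$ is therefore isomorphic to the space of solutions of (11) in the Hilbert space of sequences with inner product
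$$(x,y)=\sum_{j\ge1}M_jx_jy_j .$$

**Step 2: the eigenvalues.** In the normalised coordinate basis of this space, $K$ is a symmetric tridiagonal matrix. Its entries tend to zero by (10), so $K$ is compact and self-adjoint. Its eigenvalues are simple: since $\kappa_j\ne0$, an eigenvector is determined by $x_1$.

Summation by parts gives

$$(Kx,x)=\sum_{j\ge0}\kappa_j(x_j-x_{j+1})^2=-\tfrac23x_1^2+\sum_{j\ge1}\kappa_j(x_j-x_{j+1})^2.\tag{13}$$

This is positive for every $x\ne0$ in the infinite-dimensional subspace $\{x_1=0\}$. By the spectral theorem, $K$ thus has infinitely many positive eigenvalues. List them all as $\mu_1>\mu_2>\cdots\to0$, and set
$$\gamma_k=\frac2{9\mu_k}.$$
By (11), these are exactly the values $\gamma\ge0$ with a nontrivial kernel, and each such kernel is one-dimensional.

**Step 3: the lower bound.** We have $(u-v)^2\le\frac53u^2+\frac52v^2$, because the difference is $\frac16(2u+3v)^2$. So (13) gives $(Kx,x)\le\sum_{j\ge1}d_jx_j^2$, where
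$$d_1=-\tfrac23+\tfrac53\kappa_1,\qquad d_j=\tfrac52\kappa_{j-1}+\tfrac53\kappa_j\quad(j\ge2).$$
We claim that $9d_j<M_j$ for all $j$. For $j\ge5$, (10) gives $9d_j<9\cdot\frac{25}6\cdot\frac1{42}M_j=\frac{25}{28}M_j$. The other four cases are as follows.

| $j$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| $\kappa_j$ | $12/7$ | $90/11$ | $56/3$ | $630/19$ |
| $9d_j$, rounded up | $19.8$ | $161.3$ | $465$ | $918$ |
| $M_j$ | $20$ | $162$ | $520$ | $1190$ |

Hence $(Kx,x)<\frac19(x,x)$ for all $x\ne0$. Taking $x$ to be an eigenvector for $\mu_1$ gives $\mu_1<\frac19$, that is, $\gamma_1>2$. ∎

## 5. Proof of parts (b) and (c)

By (a), neither the zeros of $F$ nor the topology on them depends on $m$. We may therefore work with any $m\ge2$.

**Part (b).** Let $\gamma_*\in[0,\infty)\setminus\Gamma$. The operator $\mathcal L_{\gamma_*}$ is injective by Lemma 3 and has index zero, so it is invertible. By the implicit function theorem, the zeros of $F$ near $(\gamma_*,\gamma_*,0)$ form the graph of a smooth map $(\gamma,\mathrm{We})\mapsto\xi\in X$. By (9), $\xi=0$ exactly when $\gamma=\mathrm{We}$.

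For $\gamma_*=0$, Taylor's formula and (9) give
$$L\xi=\tfrac34(\gamma-\mathrm{We})P_2+O(\gamma^2+\mathrm{We}^2)\quad\text{in }Y.$$
The operator $L=\mathcal L_0$ is invertible, and $LP_2=4P_2$. Hence
$$\xi=\tfrac3{16}(\gamma-\mathrm{We})P_2+O(\gamma^2+\mathrm{We}^2)\quad\text{in }X.$$
Since $\eta=\xi+O(\|\xi\|^2)$ and $m$ is arbitrary, this proves (5).

**Part (c).** We apply the Crandall–Rabinowitz theorem at $\gamma_k$ to $\mathcal F(\gamma,\xi)=F(\gamma,\gamma,\xi)$. By (9), $\mathcal F(\gamma,0)=0$. By Lemma 3, the kernel of $\mathcal L_{\gamma_k}$ is spanned by one function $\phi\neq0$. The index is zero, so the range has codimension one.

By symmetry of $L$ and $T$, the range is orthogonal to $\phi$. On the other hand,
$$\langle\partial_\gamma\mathcal L_\gamma\phi,\phi\rangle=-\tfrac92\langle T\phi,\phi\rangle=-\frac1{\gamma_k}\langle L\phi,\phi\rangle<0,$$
because all $M_j$ are positive. So $\partial_\gamma\mathcal L_\gamma\phi$ is not in the range.

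The theorem now gives the curve and its local uniqueness. Since $\xi(s)=s\phi+o(s)$, the solutions on the curve are non-spherical for small $s\ne0$. They are smooth by (a). ∎
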